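\documentclass[12pt]{amsart}
\usepackage{enumerate}
\usepackage{a4wide}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{theoremA}{Theorem A}
\newtheorem*{theoremB}{Theorem B}
\newtheorem*{theoremC}{Theorem C}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathbb{F}}
\renewcommand{\H}{\mathbb{H}}
\renewcommand{\O}{\mathbb{O}}
\newcommand{\g}[1]{\mathfrak{#1}}
\newcommand{\s}[1]{\mathsf{#1}}
\newcommand{\CP}{\C\s P}
\newcommand{\II}{\mathrm{II}}
\newcommand{\db}{\bar\partial}
\newcommand{\Mass}{\mathbf{M}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\Jac}{Jac}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\diag}{diag}

\begin{document}

\title[Area-minimizing cycles in products of rank one symmetric spaces]{Area-minimizing cycles in\\ products of rank one symmetric spaces}
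\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We classify the homologically area-minimizing integral cycles in arbitrary products of simply connected compact symmetric spaces of rank one, and we compute the least area in every homology class. We also show that the theorem of Lawson and Simons on stable cycles does not extend to products: there is a stable integral cycle in $\CP^7\times\CP^7$, and a smooth stable minimal submanifold of $\CP^1\times\CP^1\times\CP^3\times\CP^3$, which are not complex for any parallel complex structure. Finally, we determine the K\"ahler angles of the totally geodesic submanifolds of irreducible Hermitian symmetric spaces of each rank.
\end{abstract}

\maketitle

\section{Introduction}

Finding the submanifolds of least volume in each homology class is a basic problem in the geometry of compact symmetric spaces. In rank one, the solution comes from the second variation. Lawson and Simons \cite{LS} proved that the stable integral cycles of $\CP^n$ are the algebraic cycles and that spheres have only trivial ones, and Ohnita \cite{Ohnita} treated the other projective spaces.

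In this article, we solve the problem for products of any number of simply connected symmetric spaces of compact type and rank one. The totally geodesic submanifolds of these products were classified by Rodr\'iguez-V\'azquez \cite{RV}. Among them there are diagonal copies of $\CP^n$ which are holomorphic in some factors and antiholomorphic in others. It turns out that this mixing of complex structures accounts for all area-minimizing cycles.

Let $M=M_1\times\cdots\times M_r$, where each $M_i$ is a sphere $\s S^n$, $n\ge2$, or a projective space $\F\s P^n$, $\F\in\{\C,\H,\O\}$, with an arbitrarily scaled symmetric metric. We order the factors so that $M_1,\dots,M_k$ are the complex projective spaces, including $\s S^2=\CP^1$. Then $M_\C=M_1\times\cdots\times M_k$ has the parallel complex structures
\[J_\epsilon=(\epsilon_1J,\dots,\epsilon_kJ),\qquad \epsilon\in\{\pm1\}^k.\]
A \emph{linear subspace} of $\F\s P^n$ is a standard $\F\s P^l$, $0\le l\le n$, and a linear subspace of a sphere is a point or the whole sphere. A \emph{standard subvariety} of $M$ is a product $Z\times L_{k+1}\times\cdots\times L_r$, where each $L_i\subset M_i$ is a linear subspace and $Z$ is an irreducible algebraic subvariety of $(M_\C,J_\epsilon)$ for some $\epsilon$.

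The products $L_I=L_1\times\cdots\times L_r$ of oriented linear subspaces, one for each list $I$ of dimensions, form a basis of $H_*(M,\mathbb Z)$. For a class $\alpha=\sum m_I(\alpha)[L_I]$ we put
\[\|\alpha\|=\sum_I|m_I(\alpha)|\vol(L_I).\]

We will compare three conditions on an integral cycle or a compact immersed submanifold $\Sigma$. It is \emph{area-minimizing} if it has least mass in its integral homology class. It is \emph{minimizing along flows} if, for the flow $\phi_t$ of every vector field on $M$, the mass of $\phi_t(\Sigma)$ has a local minimum at $t=0$. It is \emph{stable} if each of these functions has zero first derivative and non-negative second derivative at $t=0$. Each condition implies the next one.

\begin{theoremA}
Let $M$ be a product of simply connected compact symmetric spaces of rank one. Then:
\begin{enumerate}[i)]
\item The least mass of an integral cycle in a class $\alpha\in H_d(M,\mathbb Z)$ is $\|\alpha\|$.
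\item An integral cycle is area-minimizing if and only if it is a finite sum $\sum n_jY_j$ of oriented standard subvarieties, with $n_j>0$, such that $m_I([Y_j])\,m_I([Y_l])\ge0$ for all $I,j,l$.
\item A compact connected immersed minimal submanifold is minimizing along flows if and only if it is a product $Z\times L_{k+1}\times\cdots\times L_r$, where $Z$ is an immersed complex submanifold of some $(M_\C,J_\epsilon)$ and the $L_i$ are linear subspaces. In this case it is area-minimizing.
\end{enumerate}
\end{theoremA}

The signs $\epsilon$ in \textit{ii)} may change from one summand to another. In general, a homology class of $M_\C$ has no representative which is positive for a single $J_\epsilon$, so the result is not a consequence of Wirtinger's inequality.

In rank one, stability is already enough to make a cycle a sum of standard subvarieties, and one could expect the same in products. Our second result shows that this is false. Let all projective spaces have holomorphic sectional curvature $4$, and define
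\[\Sigma_p=\big\{([u],[v],[su:tv],[s'u:t'\bar v])\big\}\subset\CP^p\times\CP^p\times\CP^{2p+1}\times\CP^{2p+1},\]
where $u,v\in\C^{p+1}\setminus\{0\}$ and $[s:t],[s':t']\in\CP^1$. Let $\Sigma_p'$ be its projection onto the last two factors.

\begin{theoremB}
The following statements hold:
\begin{enumerate}[i)]
\item $\Sigma_1$ is a compact embedded stable minimal submanifold of dimension $8$ in $\CP^1\times\CP^1\times\CP^3\times\CP^3$.
\item $\Sigma_3'$ is a stable integral cycle of dimension $16$ in $\CP^7\times\CP^7$.
\end{enumerate}
In both cases, almost no tangent space is invariant under any $J_\epsilon$. In particular, these examples are not minimizing along flows.
\end{theoremB}

Thus, for integral cycles, the second order form of the Lawson--Simons theorem fails already with two factors, and the hypothesis in Theorem~A~\textit{iii)} cannot be replaced by stability. We do not address smooth stable submanifolds in the presence of exactly two or three complex factors, nor real projective factors.

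Let us review the closest earlier work. Linear subspaces of projective spaces have long been known to be area-minimizing, see \cite{Berger}. For products of two-spheres, Theorem~A~\textit{i)} can be derived from the known results on the comass of torus forms, see \cite{Morgan}. Torralbo and Urbano \cite{TU} proved that compact stable minimal submanifolds of $\s S^n\times N$, $n\ge3$, are products, and classified those of a product of two spheres. Ram\'irez-Luna \cite{RL} studied products with a projective factor in low dimension and codimension. Chen and Ram\'irez-Luna \cite{CRL} proved the splitting for quaternionic and octonionic factors, and excluded odd dimensions in $\CP^m\times\CP^n$. Hence, for smooth submanifolds, the behaviour of the non-complex factors in Theorem~A was known.

The papers \cite{TU,RL,CRL} use the averaged second variation of \cite{LS}, and by Theorem~B no second order argument can give Theorem~A. Instead, we regard the mass as a function on the whole projective group, in the spirit of the conformal volume of Li and Yau \cite{LY}. This function is superharmonic, and we use all its derivatives.

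Our last result concerns the invariant which measures the mixing of complex structures. A submanifold $\Sigma$ of a K\"ahler manifold has \emph{constant K\"ahler angle} $\varphi\in[0,\pi/2]$ if $JX$ makes the angle $\varphi$ with $T\Sigma$ for every non-zero $X\in T\Sigma$. Let $\mathcal J_r$ be the set of constant K\"ahler angles of totally geodesic submanifolds in non-flat irreducible Hermitian symmetric spaces of rank $r$, and let $\mathcal J=\bigcup_r\mathcal J_r$. Klein's classification \cite{Klein1,Klein2,Klein3} gives $\mathcal J_2=\{0,\arccos(1/5),\pi/2\}$, see \cite{RV}. Rodr\'iguez-V\'azquez used the diagonal submanifolds mentioned above to realize every rational value of $\cos\varphi$, and posed the problem of computing $\mathcal J$ and $\mathcal J_r$ \cite{RV}. The answer is as follows.

\begin{theoremC}
An angle $\varphi$ belongs to $\mathcal J_r$ if and only if
\[\cos\varphi=\frac{3\,\big|\sum_j\epsilon_jd_j\big|}{\sum_j(d_j^3-d_j)}\]
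for a non-empty list of integers $d_j\ge2$ with $\sum_j\lfloor d_j/2\rfloor\le r$, where $\epsilon_j=\pm1$ if $d_j$ is even and $\epsilon_j=0$ if $d_j$ is odd. In particular, $\mathcal J=\arccos(\mathbb Q\cap[0,1])$.
\end{theoremC}

For example, $\cos\mathcal J_3=\{0,\frac1{21},\frac3{35},\frac1{11},\frac19,\frac17,\frac15,\frac3{11},\frac13,1\}$.

The article is organized as follows. In Section~\ref{sect:prelim}, we recall the variational formulas that we need. In Section~\ref{sect:min}, we determine the tangent planes of any varifold which is minimizing along flows (Proposition~\ref{prop:planes}), and deduce Theorem~A. In Section~\ref{sect:stable}, we prove Theorem~B by separation of variables. Section~\ref{sect:angles} contains the proof of Theorem~C and can be read independently.

\section{Variations of volume in reducible symmetric spaces}\label{sect:prelim}

\subsection{Varifolds and the second variation}
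A \emph{$d$-varifold} in a compact Riemannian manifold $M$ is a finite Borel measure $\mathcal V$ on the bundle of tangent $d$-planes. Its image under a diffeomorphism $\phi$ has mass
\[\Mass(\phi_\#\mathcal V)=\int\Jac(\phi_*|_W)\,d\mathcal V(W).\]
Integral cycles and compact immersed submanifolds define varifolds with the same mass, and the notions ``stable'' and ``minimizing along flows'' make sense for all varifolds.

If $\Sigma$ is a minimal submanifold, the second variation along a compactly supported normal field $\sigma$ is
\[Q(\sigma)=\int_\Sigma|\nabla^\perp\sigma|^2-|S_\sigma|^2-\sum_j\langle R(\sigma,e_j)e_j,\sigma\rangle,\]
where $S_\sigma$ is the shape operator and $\{e_j\}$ is an orthonormal basis of $T\Sigma$. For a section of a Hermitian bundle with connection we write $|\db\sigma|^2=\frac14\sum|\nabla_e\sigma+J\nabla_{Je}\sigma|^2$, where $e$ runs over a unitary basis. Simons \cite{Simons} proved that, for a complex submanifold of a K\"ahler manifold,
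\begin{equation}\label{eq:simons}
Q(\sigma)=4\int_\Sigma|\db\sigma|^2 .
\end{equation}

\subsection{The trace formula}
Let $M=M_1\times\cdots\times M_r$ be as in Theorem~A, and let $\pi_i$ be the orthogonal projection onto $TM_i$. Fix $i$, and rescale $M$ so that the maximal sectional curvature of $M_i$ is $4$.

For a unit vector $X\in TM_i$, let $\F X$ be the tangent space of the projective line tangent to $X$, or the whole tangent space if $M_i$ is a sphere. Its dimension $\delta$ equals $2$ if $i\le k$, and is larger otherwise. An \emph{$\F$-subspace} is a subspace that contains $\F X$ whenever it contains $X$. Let $c(X,Y)$ be the squared length of the projection of $Y$ onto $\F X$. The sectional curvature of an orthonormal pair is $1+3c(X,Y)$, so $c$ is symmetric on such pairs.

The first eigenfunctions embed $M_i$ isometrically in a Euclidean space $\R^m$ in such a way that geodesics become circles \cite{Sakamoto}. The second fundamental form $B$ satisfies $|B(X,X)|=2|X|^2$. For $v\in\R^m$, let $\phi^v_t$ be the flow on $M$ of the gradient of the function $\langle v,\cdot\rangle$ on $M_i$. The next lemma is a uniform version of computations in \cite{LS,Ohnita,TU,CRL}.

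\begin{lemma}\label{lemma:trace}
Let $W\subset T_xM$ be a subspace, $P$ the orthogonal projection onto $W$, and $A=\pi_iP|_{TM_i}$. Let $v$ run over an orthonormal basis of $\R^m$. Then
\[q_i(W):=\sum_v\frac{d^2}{dt^2}\Big|_{t=0}\Jac(\phi^v_{t*}|_W)\le0 .\]
If $i\le k$, equality implies that $A$ commutes with $J$. If $i>k$, equality implies that $\pi_iW\subset W$ and that $\pi_iW$ is an $\F$-subspace.
\end{lemma}

\begin{proof}
Let $V$ be the gradient of $\langle v,\cdot\rangle$, and let $S=\nabla V=\langle B,v\rangle$, extended by zero on the other factors. If $P_t$ is the projection onto $\phi^v_{t*}W$, then the derivative of $\log\Jac$ is $\tr(P_tS)$, and $\nabla_tP_t=(1-P_t)SP_t+P_tS(1-P_t)$. Thus, the second derivative of the Jacobian at $t=0$ is
\[(\tr PS)^2+2\tr\big(PS(1-P)S\big)+\tr(P\nabla_VS),\]
where $\nabla_VS=\langle\nabla_VB,v\rangle-\langle B,B(V,V)\rangle$. This is quadratic in $v$, so we may sum over a basis whose vectors are tangent or normal to $M_i$ at the given point. If $\{X_j\}$ is an orthonormal eigenbasis of $A$, with eigenvalues $a_j\in[0,1]$, we get
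\[q_i(W)=\sum_{j,l}a_j(1-a_l)\big(2|B(X_j,X_l)|^2-\langle B(X_j,X_j),B(X_l,X_l)\rangle\big).\]
Put $c_{jl}=c(X_j,X_l)$. For $j\neq l$, polarization of $|B(X,X)|^2=4|X|^4$ and the Gauss equation give $|B(X_j,X_l)|^2=1-c_{jl}$ and $\langle B(X_j,X_j),B(X_l,X_l)\rangle=2+2c_{jl}$. Since $c_{jj}=1$ and $\sum_lc_{jl}=\delta$, it follows that
\[q_i(W)=-4(\delta-2)\sum_ja_j(1-a_j)-2\sum_{j,l}c_{jl}(a_j-a_l)^2 .\]
If this vanishes, the eigenspaces of $A$ are $\F$-subspaces. If moreover $\delta>2$, all $a_j$ are $0$ or $1$, so each $X_j$ lies in $W^\perp$ or in $W$.
\end{proof}

\section{Area-minimizing cycles in\\ products of symmetric spaces of rank one}\label{sect:min}

The condition that Lemma~\ref{lemma:trace} gives for the complex factors is weak. For instance, the graph of any real orthogonal map $\C^n\to\C^n$ satisfies it. However, it becomes rigid when it is imposed on a whole orbit of subspaces.

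\begin{lemma}\label{lemma:linear}
Let $T=T_1\oplus\cdots\oplus T_k$ be an orthogonal sum of Hermitian vector spaces, and let $W\subset T$ be a real subspace. Assume that, for every $g\in\prod\s{GL}_\C(T_i)$, the diagonal blocks of the orthogonal projection onto $gW$ are complex linear. Then $W$ is $J_\epsilon$-invariant for some $\epsilon$.
\end{lemma}

\begin{proof}
Let $P$ be the projection onto $W$, with blocks $P_{ij}\colon T_j\to T_i$. Transposes refer to the real inner product. Let $h=h_1\oplus\cdots\oplus h_k$ be a small Hermitian endomorphism and $g=(1+h)^{1/2}$. The projection onto $gW$ is $gR(h)g$, where
\[R(h)=P(1+PhP)^{-1}P=\sum_{m\ge0}(-1)^mP(hP)^m .\]
Hence, the diagonal blocks of every multihomogeneous component of $R(h)$ are complex linear. We will take $h_i=\lambda_i^T\lambda_i$, where $\lambda_i\colon T_i\to\C$ is complex linear.

The terms of first order show that $X\mapsto|\lambda_iP_{ij}X|^2$ is $J$-invariant on $T_j$. Let $P^+_{ij}$ and $P^-_{ij}$ be the linear and antilinear parts of $P_{ij}$. Then the complex quadratic form $(\lambda_iP^+_{ij}X)\,\overline{(\lambda_iP^-_{ij}X)}$ has zero real part, so it vanishes. Both factors are polynomial functions of $(\lambda_i,X)$, and therefore one of them vanishes identically. Thus, every block $P_{ij}$ is linear or antilinear.

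Consider the graph on $\{1,\dots,k\}$ in which $i\neq j$ are joined when $P_{ij}\neq0$. Give an edge the sign $+$ if its block is linear, and $-$ if it is antilinear. If every cycle has an even number of negative edges, there is an $\epsilon$ such that each edge $ij$ has sign $\epsilon_i\epsilon_j$. Then $P$ commutes with $J_\epsilon$, as required.

Otherwise, take a shortest cycle with an odd number of negative edges, and label its vertices $1,\dots,m$, where $m\ge3$. It has no chords, since a chord would divide it into two shorter cycles, one of them of the same kind. Hence, the part of the block $R(h)_{11}$ which is multilinear in $h_2,\dots,h_m$, and independent of the other $h_i$, is $\pm(C+C^T)$, where
\[C=P_{12}h_2P_{23}h_3\cdots h_mP_{m1}.\]
The map $C$ is antilinear, whereas $C+C^T$ is linear, so $C+C^T=0$. Thus, $\langle C\,\cdot,\cdot\rangle$ is the real part of an alternating complex bilinear form, and $C$ has even complex rank. On the other hand, for generic $\lambda_i$ the maps $P_{12}\lambda_2^T$, $\lambda_iP_{i,i+1}\lambda_{i+1}^T$ and $\lambda_mP_{m1}$ are all non-zero. Their composition $C$ then has complex rank one, which is a contradiction.
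\end{proof}

\begin{proposition}\label{prop:planes}
Let $M$ be as in Theorem~A, and let $\mathcal V$ be a varifold in $M$ which is minimizing along flows. Then every plane in the support of $\mathcal V$ has the form
\begin{equation}\label{eq:planes}
W=W_\C\oplus W_{k+1}\oplus\cdots\oplus W_r,
\end{equation}
where each $W_i\subset TM_i$ is an $\F$-subspace and $W_\C\subset TM_\C$ is invariant under some $J_\epsilon$.
\end{proposition}

\begin{proof}
Since $\mathcal V$ is stable, $\int q_i\,d\mathcal V\ge0$. The functions $q_i$ are continuous and non-positive, so they vanish on the support of $\mathcal V$. By Lemma~\ref{lemma:trace}, it only remains to prove the claim about $W_\C$.

Write $M_i=\CP^{n_i}$ for $i\le k$. Let $\s G=\prod_{i\le k}\s{SL}_{n_i+1}(\C)$ act projectively on $M_\C$ and trivially on the other factors. Let $\s K=\prod\s{SU}_{n_i+1}$, and let $\g p$ be the sum of the spaces of traceless Hermitian matrices. The flows $\phi^v_t$ of the complex factors are the one-parameter groups $\exp(tH)$, with $H$ in the corresponding summand of $\g p$. This identification endows $\g p$ with a $\s K$-invariant inner product.

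The function $F(g)=\Mass(g_\#\mathcal V)$ is real analytic and descends to the symmetric space $\s K\backslash\s G$. The geodesics through $\s Kg$ are the curves $\s K\exp(tH)g$. Applying Lemma~\ref{lemma:trace} to $g_\#\mathcal V$, we obtain
\begin{equation}\label{eq:super}
\Delta F(g)=\sum_{i\le k}\int q_i\,d(g_\#\mathcal V)\le0 .
\end{equation}

Suppose that $F$ is not constant. Let $F_m$ be the first non-zero homogeneous term in the Taylor series of $H\mapsto F(\exp H)-F(1)$, and let $m$ be its degree. Since $t\mapsto F(\exp tH)$ has a local minimum at $0$ for each $H$, we have $F_m\ge0$. In these normal coordinates $\Delta F=\Delta_0F_m+O(|H|^{m-1})$, where $\Delta_0$ is the Euclidean Laplacian, and hence $\Delta_0F_m\le0$. By the minimum principle $F_m=0$, a contradiction.

Therefore, $F$ is constant. By \eqref{eq:super}, $q_i(g_*W)=0$ for all $g\in\s G$, all $i\le k$, and all $W$ in the support of $\mathcal V$. The stabilizer of a point in $\s G$ acts on the tangent space of $M_\C$ as the full group $\prod\s{GL}_{n_i}(\C)$. Thus, Lemma~\ref{lemma:linear} applies to $W_\C$.
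\end{proof}

\begin{lemma}\label{lemma:integrate}
Let $\Sigma$ be a connected, not necessarily complete, minimal submanifold of $M$ whose tangent spaces have the form \eqref{eq:planes}. Then there are an $\epsilon$ and a product $L=L_{k+1}\times\cdots\times L_r$ of linear subspaces such that $\Sigma$ is locally the product of a complex submanifold of $(M_\C,J_\epsilon)$ and an open subset of $L$.
\end{lemma}

\begin{proof}
The bundle $T\Sigma$ is invariant under the parallel projections $\pi_i$, $i>k$. Hence, $\Sigma$ is locally a product of submanifolds $\Sigma_\C\subset M_\C$ and $\Sigma_i\subset M_i$. Minimal submanifolds of $M$ are real analytic. The finitely many analytic subsets on which $T\Sigma_\C$ is invariant under a given $J_\epsilon$ cover $\Sigma$, so one of them is all of $\Sigma$.

It remains to see that each $\Sigma_i$ is totally geodesic. This is well known, and we recall the reason. Parallel transport preserves $\F$-subspaces, so for each $X$ the map $\II(X,\cdot)$ is a tangent vector to the manifold of $\F$-subspaces. For spheres there is nothing to prove. For $\F=\H$, the symmetric map $\II$ is $\H$-linear in each variable, so it vanishes. For $\F=\O$ and $\dim\Sigma_i=8$, the lines near $\O\oplus0$ are the graphs of the maps $y\mapsto my$. By symmetry, $\II(x,y)=(ax)y=(ay)x$ for some $a\in\O$. If $x,y$ are orthogonal imaginary units, then $(ax)y=-(ay)x$, and thus $a=0$.
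\end{proof}

We can now prove our first main result.

\begin{proof}[Proof of Theorem~A]
Let $Y=Z\times L$ be a standard subvariety, with $\dim_\C Z=l$, and let $\omega_i$ be the K\"ahler form of $M_i$. With the orientation given by $J_\epsilon$,
\[\vol(Z)=\sum_{l_1+\dots+l_k=l}\ \int_Z\prod_i\frac{(\epsilon_i\omega_i)^{l_i}}{l_i!}.\]
Each integral is non-negative. Up to sign, it is the volume of $\prod\CP^{l_i}$ times the corresponding coefficient of $[Z]$. Therefore,
\begin{equation}\label{eq:vol}
\vol(Y)=\|[Y]\| .
\end{equation}

Let $T$ be an area-minimizing integral $d$-cycle, $d\ge1$. By Almgren's theorem \cite{Almgren}, outside a closed set $S$ of Hausdorff dimension at most $d-2$, it is an embedded minimal submanifold with locally constant multiplicity. Let $\Sigma$ be a connected component of this submanifold. Proposition~\ref{prop:planes} and Lemma~\ref{lemma:integrate} provide $\epsilon$ and $L$ with $\Sigma\subset M_\C\times L$. Put $2l=d-\dim L$.

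The boundary of the current $[\![\Sigma]\!]$ is a flat chain supported in $S$, and $\mathcal H^{d-1}(S)=0$, so it vanishes \cite[4.1.20]{Federer}. The Killing fields of $L$ are tangent to $\Sigma$. By the homotopy formula, their flows preserve $[\![\Sigma]\!]$, and hence $\overline\Sigma=Z\times L$ for a closed set $Z\subset M_\C$.

For almost every $y\in L$, the slice $S_y=\{x:(x,y)\in S\}$ is $\mathcal H^{2l-1}$-null, and it is empty if $l=0$ \cite[2.10.25]{Federer}. Fix such a $y$. Then $Z\setminus S_y$ is a closed $J_\epsilon$-complex submanifold of $M_\C\setminus S_y$ of dimension $l$. It is dense in $Z$, because every non-empty open subset of $Z$ has positive $\mathcal H^{2l}$-measure. By Shiffman's theorem \cite{Shiffman}, a closed $\mathcal H^{2l-1}$-null set is a removable singularity for analytic sets of pure dimension $l$. Thus, $Z$ is analytic, and it is algebraic by Chow's theorem.

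Consequently, $T=\sum n_jY_j$, where the $Y_j$ are distinct oriented standard subvarieties and $n_j>0$. The sum is finite, since \eqref{eq:vol} bounds their volumes from below. For any sum of this form,
\[\Mass(T)=\sum_jn_j\|[Y_j]\|\ge\|[T]\|,\]
with equality precisely under the sign condition in \textit{ii)}. Every class $\alpha$ contains an area-minimizing cycle \cite{FF}, and it also contains the cycle $\sum m_I(\alpha)L_I$, whose mass is $\|\alpha\|$. This proves \textit{i)} and \textit{ii)}.

Finally, let $\Sigma$ be a compact connected immersed minimal submanifold which is minimizing along flows. By Proposition~\ref{prop:planes} and Lemma~\ref{lemma:integrate}, the projection $\Sigma\to L$ is a bundle with a flat connection given by the local product structure. Since $L$ is simply connected, $\Sigma=Z\times L$ and the immersion is a product. Conversely, such a product defines a positive multiple of an oriented standard subvariety, with no loss of mass, and it is area-minimizing by \textit{ii)}.
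\end{proof}

\begin{remark}
In \cite{RV}, the semisimple totally geodesic submanifolds of $M$ are described, via duality, by Young tableaux. Each row lists the projections of one irreducible factor, and different rows involve different factors of $M$. Homotheties between complex projective spaces are holomorphic or antiholomorphic. Thus, by Theorem~A, such a submanifold is area-minimizing if and only if each row is either a single linear subspace or consists of inclusions $\CP^m\subset\CP^{n_i}$. This includes all the diagonal submanifolds of constant K\"ahler angle in products constructed in \cite[\S4]{RV}.
\end{remark}

\section{Stable submanifolds which are not complex}\label{sect:stable}

In this section, we prove Theorem~B. We treat both examples together, writing $b=1$ for $\Sigma_p$ and $b=0$ for $\Sigma'_p$. When $b=0$, the components $[u]$ and $[v]$ are to be omitted. We denote the ambient space by $M$, choose unit representatives $u$, $v$, $(s,t)$, $(s',t')$, and put
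\[a=|t|^2,\qquad a'=|t'|^2,\qquad w=b+a+a',\qquad w'=b+2-a-a'.\]
The manifold $\Sigma_p$ is a bundle over $\CP^p\times\CP^p$ with fibre $F=\CP^1\times\CP^1$. It is compact and simply connected, so its image $\Sigma_p'$ is an integral cycle. In either case, the part $\Sigma$ where $0<a,a'<1$ is an embedded submanifold of full measure.

\subsection{Separation of variables}
The group $\s U_{p+1}\times\s U_{p+1}$ acts isometrically on $M$ and preserves $\Sigma$. It acts on $u$ and $v$ in the usual way, and on the last $p+1$ homogeneous coordinates of the last factor by the conjugate representation. A point of $\Sigma$ is fixed by the element $r_u$ of the first group which is $1$ on $u$ and $-1$ on $u^\perp$, and by the analogous element $r_v$. Let $\mathcal U_u$ and $\mathcal U_v$ be their $(-1)$-eigenspaces. We have orthogonal decompositions
\[TM=\mathcal U_u\oplus\mathcal U_v\oplus TF,\qquad T\Sigma=D_u\oplus D_v\oplus TF,\qquad \nu\Sigma=\nu_u\oplus\nu_v,\]
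where $\mathcal U_u=D_u\oplus\nu_u$, $\mathcal U_v=D_v\oplus\nu_v$, and
\[D_u=\{(e,0,se,s'e):e\in u^\perp\},\qquad D_v=\{(0,e,te,t'\bar e):e\in v^\perp\}.\]
Thus, the metrics of the two copies of $\CP^p$ are multiplied by $w'$ and $w$, and the volume density of $\Sigma$ is $(ww')^p$.

The mean curvature vector is fixed by $r_u$ and $r_v$, so $\Sigma$ is minimal. If $T\Sigma$ were $J_\epsilon$-invariant at some point, then so would be $D_u$ and $D_v$. The first condition forces the last two signs of $\epsilon$ to be equal, and the second forces them to be opposite. Hence, no tangent space of $\Sigma$ is $J_\epsilon$-invariant.

The functions $a,a'$ extend smoothly to $M$. On $\CP^1$ we have $|\nabla a|^2=4a(1-a)$, and the area element is proportional to $da$. Choose $\eta_j\in C_c^\infty(0,1)$ with $0\le\eta_j\le1$, $\eta_j\to1$ and $\int a(1-a)\eta_j'^2\,da\to0$. For every vector field $X$ on $M$, the fields $\eta_j(a)\eta_j(a')X$ converge to $X$ in $W^{1,2}$ along $\Sigma$. The first variation is continuous in this norm, so our cycles are stationary. The second variation of a stationary varifold is also continuous in this norm. Therefore, it suffices to prove that $Q\ge0$ on compactly supported normal fields of $\Sigma$.

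The splitting $\nu_u\oplus\nu_v$ is parallel, because there is no non-zero tensor $T\Sigma\otimes\nu_u\to\nu_v$ invariant under $r_u$ and $r_v$. By invariance, the terms of order zero in $Q$ also respect it. The two summands are interchanged by the isometry
\[([u],[v],[x':x''],[y':y''])\mapsto([v],[u],[x'':x'],[\bar y'':\bar y']),\]
which preserves $\Sigma$. So we only need to consider sections of $\nu_u$.

Consider the complex submanifold
\[N=\{([u],[su:t],[s'u:t']):0<a,a'<1\}\subset M'=(\CP^p)^b\times\CP^{p+1}\times\CP^{p+1}.\]
Let $\rho(\alpha,\beta)$ be the isometry of $M'$ that multiplies $t$ by $e^{i\alpha}$ and $t'$ by $e^{i\beta}$. A normal field $\sigma$ of $N$ has \emph{weight} $(m,n)$ if $\rho(\alpha,\beta)^*\sigma=e^{i(m\alpha+n\beta)}\sigma$, where $i$ acts as $J$.

\begin{lemma}\label{lemma:reduction}
The cycle defined by $\Sigma$ is stable provided that
\[I(\sigma):=\int_Nw^p|\db\sigma|^2-p\,n\,w^{p-1}|\sigma|^2\ge0\]
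for every compactly supported normal field $\sigma$ of $N$ of weight $(m,n)$, with $m\ge n\ge1$.
\end{lemma}

\begin{proof}
For $v\in\s S=\s S^{2p+1}$, define the totally geodesic embedding $\iota_v\colon M'\to M$ by
\[\iota_v([u],[x':t],[y':t'])=([u],[v],[x':tv],[y':t'\bar v]).\]
It maps $N$ into $\Sigma$, $TN$ onto $D_u\oplus TF$, and $\nu N$ onto $\nu_u$. Thus, a section $\sigma$ of $\nu_u$ is the same as a family of normal fields $\sigma_v$ of $N$ satisfying $\sigma_{e^{i\theta}v}=\rho(\theta,-\theta)^*\sigma_v$.

Let $\nabla^h$ denote differentiation on $\s S$ in the directions of $v^\perp$. Under our identifications, the normal connection along $D_v$ is $\nabla^h$. Indeed, their difference is an $r_v$-invariant tensor $D_v\otimes\nu_u\to\nu_u$. Similarly, $S_\sigma D_v=0$. Hence, up to a positive constant,
\begin{equation}\label{eq:split}
Q(\sigma)=\int_{\s S}\Big(\mathcal B(\sigma_v)+\int_Nw^{p-1}|\nabla^h\sigma_v|^2\Big)dv .
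\end{equation}
Here $\mathcal B$ is the integral over $N$, with density $w^p$, of the second variation integrand of $N\subset M'$ minus the curvature term of $D_v$. The latter equals $2p(a|\xi|^2+a'|\xi'|^2)/w$, where $\xi,\xi'$ are the last two components of $\sigma_v$. All terms are invariant under $J$ and $\rho$, so different weights are orthogonal, and we may assume that every $\sigma_v$ has weight $(m,n)$.

To compute $\mathcal B$, replace $\bar v$ by $v$ in the definitions of $\Sigma$ and $\iota_v$. This gives a complex submanifold $\Sigma^*$. Equation \eqref{eq:split} holds for $\Sigma^*$ with the same form $\mathcal B$, but now the families satisfy $\sigma_{e^{i\theta}v}=\rho(\theta,\theta)^*\sigma_v$. Recall the Bochner--Kodaira identity for $\mathcal O(l)$ on $\CP^p$: if $f(e^{i\theta}v)=e^{il\theta}f(v)$, then
\begin{equation}\label{eq:BK}
\int_{\s S}|\nabla^hf|^2=\int_{\s S}4|\db^hf|^2+2pl\,|f|^2 .
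\end{equation}
Let $\sigma_0$ be a normal field of $N$ of weight $(m,n)$, and take $f\ne0$ with $l=m+n$. Applying \eqref{eq:simons} to the normal field $f(v)\sigma_0$ of $\Sigma^*$ and comparing with \eqref{eq:split} and \eqref{eq:BK}, we obtain
\[\mathcal B(\sigma_0)=\int_N4w^p|\db\sigma_0|^2-2p(m+n)w^{p-1}|\sigma_0|^2 .\]

We return to $\Sigma$, where $\sigma_{e^{i\theta}v}=e^{i(m-n)\theta}\sigma_v$. Applying \eqref{eq:BK} to the components of $v\mapsto\sigma_v$ and to their conjugates gives $\int_{\s S}|\nabla^h\sigma_v|^2\ge2p|m-n|\int_{\s S}|\sigma_v|^2$. Therefore,
\[Q(\sigma)\ge4\int_{\s S}\int_Nw^p|\db\sigma_v|^2-p\min(m,n)\,w^{p-1}|\sigma_v|^2 .\]
This is non-negative if $\min(m,n)\le0$. Otherwise, we can assume $m\ge n\ge1$ by interchanging the last two factors of $M'$.
\end{proof}

The manifold $N$ fibres over $\CP^p$, with fibres open in $F$ and volume density $w'^p$. Along a fibre, $\nu N$ is the quotient of the holomorphic bundle
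\[\mathcal U_u=u^\perp\otimes\big(\mathcal O^b\oplus\mathcal O(1,0)\oplus\mathcal O(0,1)\big)\]
by $D_u$. For the class $\sigma$ of $(\xi_0,\xi,\xi')$, put $\chi=s'\xi-s\xi'$. If $b=1$, put also $\sigma_1=\xi-s\xi_0$ and $\sigma_2=\xi'-s'\xi_0$. These are holomorphic bundle maps along the fibre, and Lagrange's identity gives
\begin{equation}\label{eq:norm}
w'|\sigma|^2=b\,(|\sigma_1|^2+|\sigma_2|^2)+|\chi|^2 .
\end{equation}

We will estimate $I$ with the following Hardy inequality. If $\mu>0$ and $\gamma$ are smooth real functions on an interval and $f$ has compact support, then expanding $\int\mu|f'+\gamma f|^2\ge0$ yields
\begin{equation}\label{eq:hardy}
\int\mu|f'|^2\ge\int\big((\mu\gamma)'-\mu\gamma^2\big)|f|^2 .
\end{equation}
We write $z=a/(1-a)$ and $z'=a'/(1-a')$.

\subsection{The smooth example}

\begin{proposition}\label{prop:smooth}
If $b=1$ and $p=1$, the hypothesis of Lemma~\ref{lemma:reduction} holds.
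\end{proposition}

\begin{proof}
Since $\chi=s'\sigma_1-s\sigma_2$, we have $|\chi|^2\le2(|\sigma_1|^2+|\sigma_2|^2)$. Let $\db_1$ and $\db_2$ be the parts of $\db$ along the two factors of $F$. By \eqref{eq:norm},
\[I(\sigma)\ge\int_{\CP^1}\int_F(1+a)|\db_1\sigma_2|^2+(1+a')|\db_2\sigma_1|^2-3n\big(|\sigma_1|^2+|\sigma_2|^2\big).\]
Along the first factor, $\sigma_2$ is a section of a trivial bundle of the form $(t/s)^mf(a)$. Thus, $|\sigma_2|^2=z^m|f|^2$ and $|\db_1\sigma_2|^2=z^ma(1-a)|f'|^2$. Applying \eqref{eq:hardy} with $\mu=a(1-a^2)z^m$ and $\gamma=2m/(1-a^2)$, we get
\[\int_0^1(1+a)|\db_1\sigma_2|^2\,da\ge\int_0^1\Big(2m+\frac{2m^2}{1+a}\Big)|\sigma_2|^2\,da\ge3m\int_0^1|\sigma_2|^2\,da .\]
The same estimate holds for $\sigma_1$ along the second factor, with $n$ in place of $m$. Since $m\ge n$, we conclude that $I(\sigma)\ge0$.
\end{proof}

\subsection{The example with two factors}

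\begin{proposition}\label{prop:singular}
If $b=0$ and $p=3$, the hypothesis of Lemma~\ref{lemma:reduction} holds.
\end{proposition}

\begin{proof}
Put $l=m+n-1$, so that $2n\le l+1$. A field of weight $(m,n)$ is given by
\[\chi=t^ms^{1-m}\,t'^{\,n}s'^{\,1-n}f(u,a,a'),\qquad f\in u^\perp .\]
Replacing $(u,s,s')$ by $(e^{i\theta}u,e^{-i\theta}s,e^{-i\theta}s')$ leaves the point of $N$ unchanged and multiplies $\chi$ by $e^{-i\theta}$. Hence, $f(e^{i\theta}u)=e^{-il\theta}f(u)$. That is, for fixed $a,a'$, the map $f$ is a section of $E\otimes\mathcal O(-l)$, where $E$ is the universal quotient bundle of $\CP^3$.

By $r_u$-invariance, the normal connection along $D_u$ corresponds to the canonical connection of this bundle. The bundle $E$ is Hermite--Einstein of slope $1/3$, so the Bochner--Kodaira identity reads $\int|\db f|^2=\int|\partial f|^2+(3l-1)|f|^2$. Using \eqref{eq:norm}, we see that it suffices to prove, for fixed $u$, that the integral of
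\[a(1-a)|f_a|^2+a'(1-a')|f_{a'}|^2+\Big(\frac{3l-1}{w'}-\frac{3n}{w}\Big)|f|^2\]
with respect to $w^3w'^2z^mz'^{\,n}(1-a)(1-a')\,da\,da'$ is non-negative.

Introduce coordinates by $z=e^{\tau+\eta}$ and $z'=e^{\tau-\eta}$, put $c=\cosh\eta$, and denote $\partial_\tau$ by a dot. Then $w=1+x$ and $w'=1-x$, where
\[x=\frac{\sinh\tau}{\cosh\tau+c},\qquad \dot x=a(1-a)+a'(1-a')=\frac{1+c\cosh\tau}{(\cosh\tau+c)^2}.\]
Since $\dot f=a(1-a)f_a+a'(1-a')f_{a'}$, the gradient terms are at least $|\dot f|^2/\dot x$ by the Cauchy--Schwarz inequality. Moreover, $z^mz'^{\,n}(1-a)(1-a')\,da\,da'$ equals $e^{l\tau}(\cosh\tau+c)^{-3}d\tau\,d\eta$ times a positive function of $\eta$. Define
\[\lambda=\frac{\dot x}{1-x^2}=\frac{1+c\cosh\tau}{1+c^2+2c\cosh\tau}\in\Big(0,\frac12\Big],\qquad
\mu=\frac{(1+x)^3(1-x)^2\,e^{l\tau}}{(\cosh\tau+c)(1+c\cosh\tau)}.\]
It is then enough to show, for each fixed $\eta$, that
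\[\int_\R\mu\Big(|\dot f|^2+\lambda\big[(3l-1)(1+x)-3n(1-x)\big]|f|^2\Big)d\tau\ge0 .\]
Differentiating, we find
\[\dot\lambda=x(1-\lambda)(1-2\lambda),\qquad \frac{\dot\mu}{\mu}=l+\lambda(1-5x)-\frac x\lambda .\]
By \eqref{eq:hardy}, it suffices to find a function $\gamma(\lambda)$ such that
\begin{align*}
\Theta:={}&x(1-\lambda)(1-2\lambda)\gamma'+\gamma\Big(l+\lambda(1-5x)-\frac x\lambda\Big)-\gamma^2\\
&+\lambda\big[(3l-1)(1+x)-3n(1-x)\big]
\end{align*}
is non-negative for $0<\lambda\le\frac12$ and $|x|\le1$.

If $l\ge2$, take $\gamma=l\lambda$. Then
\[\Theta/\lambda=l^2-l(l-1)\lambda-3lx(1+\lambda)+(3l-1)(1+x)-3n(1-x).\]
This is affine in each of the variables $\lambda$ and $x$. At the corners of $[0,\frac12]\times[-1,1]$ it takes the values
\[l^2+3l-2,\qquad l^2+3l-6n,\qquad \tfrac12l^2+2l-2,\qquad \tfrac12l^2+5l-6n,\]
which are positive because $6n\le3l+3$.

If $l=1$, then $n=1$, and we take $\gamma=\lambda(13-6\lambda)/9$. In this case,
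\begin{align*}
\Theta&=(1-\gamma)(\gamma-\lambda)+x\Big[(1-\lambda)(1-2\lambda)\gamma'-\frac\gamma\lambda+5\lambda(1-\gamma)\Big]\\
&=(1-\gamma)(\gamma-\lambda)-\tfrac13\,x\,\lambda^2(1-2\lambda).
\end{align*}
On $(0,\frac12]$ we have $1-\gamma\ge\frac49$, $\gamma-\lambda\ge\frac\lambda9$ and $0\le\lambda(1-2\lambda)\le\frac18$. Hence, $\Theta\ge(\frac4{81}-\frac1{24})\lambda>0$.
\end{proof}

\begin{proof}[Proof of Theorem~B]
Stability follows from Lemma~\ref{lemma:reduction} and Propositions~\ref{prop:smooth} and~\ref{prop:singular}. We have seen that no tangent space of the open part $\Sigma$ is $J_\epsilon$-invariant. By Proposition~\ref{prop:planes}, neither example is minimizing along flows.
\end{proof}

\section{K\"ahler angles in Hermitian symmetric spaces}\label{sect:angles}

Duality preserves Lie triple systems and their K\"ahler angles. Thus, in this section $M=\s G/\s K$ is an irreducible Hermitian symmetric space of non-compact type, with $\s G$ connected. Let $\g g=\g k\oplus\g p$ be the Cartan decomposition, $\mathcal K$ the Killing form, and $Z$ the central element of $\g k$ with $J=\ad_Z|_{\g p}$. We use $\mathcal K$ as the metric.

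We call a non-zero homomorphism $\rho\colon\g{su}_{1,1}\to\g g$ \emph{adapted} if it respects the Cartan decompositions. It defines a totally geodesic hyperbolic plane, whose own complex structure $J'$ is induced by $Z'=\rho(\frac i2\diag(1,-1))$. If $X$ is a unit tangent vector of this plane, then $[X,J'X]$ is a multiple of $Z'$, and $\mathcal K(Z',[X,J'X])=1$. Therefore,
\[\kappa(\rho):=\langle JX,J'X\rangle=\mathcal K(Z,[X,J'X])=\frac{\mathcal K(Z,Z')}{\mathcal K(Z',Z')},\]
and the K\"ahler angle of the plane is $\arccos|\kappa(\rho)|$. The number $\kappa(\rho)$ does not change under holomorphic totally geodesic embeddings of $M$.

\begin{lemma}\label{lemma:disc}
If a totally geodesic submanifold $\Sigma\subset M$ has constant K\"ahler angle $\varphi\ne\pi/2$, then $\cos\varphi=|\kappa(\rho)|$ for some adapted $\rho$.
\end{lemma}

\begin{proof}
Let $P$ be the projection onto $T\Sigma$. Then $PJ/\cos\varphi$ is a parallel orthogonal complex structure on $\Sigma$, so $\Sigma$ is a Hermitian symmetric space. It is not flat, since $\langle JX,Y\rangle=\mathcal K(Z,[X,Y])$. Hence, it contains a totally geodesic hyperbolic plane which is complex for this structure. That plane has K\"ahler angle $\varphi$ in $M$.
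\end{proof}

The next lemma uses the classical description of $\g{su}_{1,1}$-modules by signed Young diagrams, see \cite[Chapter~9]{CM}.

\begin{lemma}\label{lemma:su}
Every adapted $\rho\colon\g{su}_{1,1}\to\g{su}_{p,q}$ determines a list $(d_j,\epsilon_j)$ as in Theorem~C, with $r=\min(p,q)$, such that
\[\tr(Z'^2)=-\frac1{12}\sum_j(d_j^3-d_j),\qquad \kappa(\rho)=\frac{3\sum_j\epsilon_jd_j}{\sum_j(d_j^3-d_j)}.\]
Conversely, every list as in Theorem~C occurs in $\g{su}_{r,q}$ for large $q$.
\end{lemma}

\begin{proof}
Let $I_{p,q}$ be the diagonal matrix of the Hermitian form, and write $Z'=\frac i2H$. The difference $Z-\frac i2I_{p,q}$ is a scalar matrix, so $\kappa(\rho)=\tr(I_{p,q}H)/\tr(H^2)$. The matrix $I_{p,q}$ commutes with $H$ and anticommutes with the raising and lowering operators. Thus, $\C^{p+q}$ is a sum of irreducible modules on whose weight vectors $I_{p,q}$ acts with alternating signs.

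On a summand of dimension $d$, the weights are $d-1,d-3,\dots,1-d$. Hence, $\tr(H^2)=(d^3-d)/3$, while $\tr(I_{p,q}H)$ is $\pm d$ for even $d$ and $0$ for odd $d$. The summand contains at least $\lfloor d/2\rfloor$ weight vectors of each sign. This proves the first claim.

For the converse, take the sum of the irreducible modules with their invariant Hermitian forms. Choose the sign of the form according to $\epsilon_j$ when $d_j$ is even, and so that it has $\lfloor d_j/2\rfloor$ positive squares when $d_j$ is odd. Then add trivial summands.
\end{proof}

\begin{proof}[Proof of Theorem~C]
By Lemma~\ref{lemma:su}, all the listed angles belong to $\mathcal J_r$. The angle $\pi/2$ is given by the list with the single entry $d_1=3$. By Lemma~\ref{lemma:disc}, it remains to show that $|\kappa(\rho)|$ is a listed value for every adapted $\rho$ and every $\g g$ of real rank $r$.

For $\g{su}_{p,q}$ this is Lemma~\ref{lemma:su}. For $\g{sp}_r(\R)$ it follows from the holomorphic embedding in $\g{su}_{r,r}$. The spaces corresponding to $\g{so}_{2,n}$ and $\g e_6^{-14}$ have rank two, and the known set $\cos\mathcal J_2=\{0,\frac15,1\}$ is the one in the statement.

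Let $\g g=\g{so}^*_{2n}$, which has real rank $\lfloor n/2\rfloor$ and is holomorphically embedded in $\g{su}_{n,n}$. It commutes with a quaternionic structure on $\C^{2n}$ which anticommutes with both $I_{n,n}$ and $H$. This structure preserves the sum of all summands with given $(d,\epsilon)$. The irreducible $\g{su}_{1,1}$-modules are of real type, so each pair $(d,\epsilon)$ occurs an even number of times. Halving all multiplicities does not change $\kappa(\rho)$, and gives a list with $\sum d_j\le n$, as required.

Finally, let $\g g=\g e_7^{-25}$, which has real rank three and contains a holomorphically embedded $\g{su}_{3,3}$ \cite{Ihara}. The $\s K$-conjugacy classes of adapted homomorphisms correspond bijectively to the non-zero nilpotent orbits in $\g g$ \cite{Sekiguchi}, and there are $22$ of these \cite{Djokovic}. The pair $(\mathcal K(Z',Z'),\kappa(\rho))$ is a conjugacy invariant. In $\g{su}_{3,3}$ the possible lists $(d_j)$ are
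\[(2),\ (2,2),\ (2,2,2),\ (3),\ (3,2),\ (3,3),\ (4),\ (4,2),\ (5),\ (6).\]
They have pairwise different values of $\sum(d_j^3-d_j)$, and hence of $\mathcal K(Z',Z')$. As the signs vary, they give $2,3,4,1,2,1,2,4,1,2$ values of $\kappa(\rho)$, respectively. This makes $22$ different pairs. Therefore, every adapted homomorphism is conjugate to one with image in $\g{su}_{3,3}$, and Lemma~\ref{lemma:su} applies.

All the listed cosines are rational. Lists with all $d_j=2$ give every rational number in $[0,1]$, as in \cite{RV}. This determines $\mathcal J$.
\end{proof}

\end{document}
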